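# Identity testing of arbitrary Markov chains in Θ(n/ε) steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe one trajectory of an unknown $n$-state Markov chain $P$ and must decide whether $P$ equals a given chain $Q$ or satisfies $1-\rho(\sqrt{P\circ Q})\ge\varepsilon$. Daskalakis, Dikkala and Gravin conjectured that the optimal trajectory length for symmetric chains is of order $n/\varepsilon$. The best previous bound depending only on $n$ and $\varepsilon$ that is near-linear in $n$ was $\tilde O(n/\varepsilon^4)$. We prove the conjecture with no logarithmic loss. We also show that the same bound holds for all chains, with no assumption of symmetry, reversibility, irreducibility or mixing.

## 1. Introduction

For stochastic matrices $P,Q$ on $[n]$, put
$$\operatorname{Dist}(P,Q)=1-\rho(A),\qquad A_{ij}=\sqrt{P_{ij}Q_{ij}},$$
where $\rho$ is the spectral radius. This quantity goes back to Kazakos [2] and governs how fast the two trajectory laws separate.

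In the *identity testing problem* of Daskalakis, Dikkala and Gravin [3], the tester knows $Q$ and $\varepsilon$. It sees one trajectory of $P$, started at a state that it does not control. With probability at least $2/3$, it must accept if $P=Q$ and reject if $\operatorname{Dist}(P,Q)\ge\varepsilon$.

### Previous results

The authors of [3] proved a lower bound of $\Omega(n/\varepsilon)$ for symmetric chains and conjectured that it is the true complexity (see also [5, §2]). The known upper bounds are as follows.

| Source | Assumptions on $P$ and $Q$ | Trajectory length |
|---|---|---|
| Daskalakis–Dikkala–Gravin [3] | symmetric | $\tilde O(n/\varepsilon+\text{hitting time of }Q)$ |
| Cherapanamjeri–Bartlett [4] | symmetric | $\tilde O(n/\varepsilon^4)$ |
| Fried–Wolfer [5]; see also [6] | irreducible, reversible, stationary laws within a factor $1\pm\varepsilon/2$ | $\tilde O(1/(\pi_{\min}\varepsilon^4))$ |
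| **This paper** | **none** | $O(n/\varepsilon)$ |

Here $\pi_{\min}\le1/n$ is the least stationary probability of $Q$. Fried and Wolfer also note a bound $\tilde O(t_{\rm mix}n/\varepsilon)$ when both chains are known to mix in time $t_{\rm mix}$. Wolfer and Kontorovich [7] use a different distance, and their bounds depend on mixing. The sequential tests of [8] are asymptotically optimal as the error probability tends to zero, but use a threshold of order at least $n^2$.

### New results

**Theorem 1.** There is a polynomial-time tester that solves the identity testing problem from $O(n/\varepsilon)$ transitions, for all $n$, all $\varepsilon\in(0,1]$, all stochastic matrices $P,Q$ and all starting states. For $n\ge2$ and $\varepsilon\le1/144$, every tester needs $\Omega(n/\varepsilon)$ transitions, even for symmetric chains.

The upper bound is new. The lower bound is due to [3], and we include a short proof covering this range of parameters. Since the starting state is arbitrary, a majority vote over consecutive segments gives error $\delta$ from $O(n\log(1/\delta)/\varepsilon)$ transitions. We have not optimized any constants.

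The upper bound follows from a statement that involves no distance. The test in Section 2 reads a random number $\tau$ of transitions, with mean $m$. Let
$$\Lambda=\sum_{u<\tau}\log\frac{P(X_u,X_{u+1})}{Q(X_u,X_{u+1})}.$$

**Theorem 2.** For every $\delta>0$ there are constants $T,K^*$ such that, for all $n,m,P,Q$ and every starting state, the test with threshold $T$ satisfies
$$\Pr\nolimits_Q(\text{reject})\le\delta,\qquad \Pr\nolimits_P(\text{accept and }\Lambda>K^*n)\le\delta .$$

So one test detects every alternative once its log-likelihood ratio reaches a constant multiple of $n$, the square root of the number of parameters.

### Method

Asadi, Paravi Torghabeh and Santhanam [1] showed that inference about transitions need not wait for mixing. They weight each state by its realized number of visits, and use a likelihood-ratio inequality in place of concentration of these counts. They then study the chain watched only on a subset of states.

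We follow them in relying on realized counts rather than mixing. The compression bound of [1] costs order $n^2\log m$, which is the price of estimating the chain. To reduce the cost to $O(n)$ for testing, we watch the chain on two states at a time, which resembles their restriction to a subset.

Our first statistic is the Markov chi-square statistic [9], in the bias-corrected form used for independent samples [10]. It alone settles the conjecture (Sections 3 and 6). Two further statistics handle general chains.

## 2. The test

### Killed chains

A *killed chain* runs in continuous time. In state $i$ it jumps along the edge $e=(i,j)$ at rate $M_e$, and it dies (moves to $\dagger$) at rate $\kappa_i>0$. Loops $(i,i)$ count as jumps. Whenever $e$ and $i$ appear together, $i$ is the source of $e$.

Let $N_e$ be the total number of jumps along $e$, and $L_i$ the total time spent at $i$. Write $N_e(t),L_i(t)$ for their values at time $t$. For a set $F$ of edges put $N(F)=\sum_{e\in F}N_e$, and similarly for other edge quantities. Let $p_i$ be the probability of visiting $i$, and let $g_i$ be the mean of $L_i$ when the chain starts at $i$.

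We use three standard facts.

**(F1)** An excursion from $i$ starts with a jump or death at $i$ and ends at the next arrival at $i$, or at death. Given that $i$ is visited, these excursions, indexed by time spent at $i$, form a Poisson process stopped at the first excursion that does not return. In particular, $L_i$ is then exponential with mean $g_i$.

**(F2)** The process $N_e(t)$ has compensator $M_eL_i(t)$.

**(F3)** With $b_e=M_eg_i$,
$$\mathbb EN_e=p_ib_e,\qquad \mathbb E[N_eL_i]\le2p_ib_eg_i,\qquad \mathbb E[N_e(N_e-1)L_i]\le6p_ib_e^2g_i .$$

Fact (F3) is Kac's moment argument. Order the two or three time points involved. After any stopping time, the expected further increases of $N_e$ and $L_i$ are at most $b_e$ and $g_i$.

### The three statistics

Draw an exponential time with mean $m$. Until that time, read one transition at each ring of a rate-one Poisson clock. This turns the observed path $X_0,\dots,X_\tau$ into a killed chain with $M=P$ and $\kappa_i=1/m$. The number $\tau$ is geometric with mean $m$ and is independent of the discrete chain.

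Put $\lambda_e=Q_eL_i$ and $\mu_e=P_eL_i$. The tester knows $\lambda_e$. Define
$$z(N,\lambda)=\frac{(N-\lambda)^2-N}{\lambda}=\frac{N(N-1)}{\lambda}-2N+\lambda,\qquad z(0,0)=0 .$$

An *$\ell$-window* is an integer interval $[s,t]\subseteq[0,\tau-1]$ such that

- none of $X_s,\dots,X_t$ occurs among $X_0,\dots,X_{s-1}$; and
- at least $2\ell$ distinct states occur as $X_u$ with $u\in[s,t]$ and $\lambda_{(X_u,X_{u+1})}\le\ell^{-8}$.

Let $B_\ell$ be the largest number of disjoint $\ell$-windows. It can be computed by greedy interval scheduling, and it vanishes for $\ell>n$. Set
$$Z=\sum_ez(N_e,\lambda_e),\qquad W=\sum_{e:\ 0<n\lambda_e\le1}\frac{N_e}{\sqrt{n\lambda_e}},\qquad B=\sum_{\ell=4,8,16,\dots}\ell^{1+1/32}B_\ell .$$

> **Test.** Reject if an edge with $Q_e=0$ is used, or if $\max(Z,W,B)>Tn$. Otherwise accept.

To see the purpose of $B$, let $Q$ be uniform and let $P$ be a deterministic cycle. After $Cn/\log n$ steps we have $\Lambda=Cn$, although no edge has been repeated. The evidence against $Q$ is that no state has been repeated either.

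## 3. The chi-square statistic needs no mixing

**Theorem 3.** For every killed chain on $n$ states and all fixed weights $w_e\in[0,1]$,
$$\mathbb E\Big|\sum_ew_e\,z(N_e,M_eL_i)\Big|\le7n .$$

The difficulty is that the sample size $L_i$ of each row depends on the samples in all rows. We begin with a single stopped Poisson process.

**Lemma 4.** Consider a Poisson process with finitely many marks, where mark $a$ has rate $\pi_a$. Let $L$ be the first arrival time of a mark in a set $\mathcal E$ of total rate $\gamma>0$. Let $N'_a$ count the arrivals of $a$ strictly before $L$. For a symmetric function $f$, define
$$U_f=\frac1L\sum_{a,b}f(a,b)\big[(N'_a-\pi_aL)(N'_b-\pi_bL)-\mathbf 1_{a=b}N'_a\big].$$
Then $\mathbb EU_f^2\le2\|f\|^2$, where $\|f\|^2=\sum_{a,b}f(a,b)^2\pi_a\pi_b$.

*Proof.* Given $L$, the counts $N'_a$ vanish on $\mathcal E$, and elsewhere they are independent Poisson variables with means $\pi_aL$.

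Split $\|f\|^2=s_0+s_1+s_2$ according to how many of $a,b$ lie in $\mathcal E$, and split $U_f$ in the same way. Given $L$, the three parts of $U_f$ are orthogonal, being Poisson–Charlier polynomials of degrees $2$, $1$ and $0$.

The first part has conditional second moment $2s_0$, since $\mathbb E((N-\lambda)^2-N)^2=2\lambda^2$ for $N\sim\mathrm{Poisson}(\lambda)$. By Cauchy–Schwarz, the other two have conditional second moments at most $2\gamma Ls_1$ and $\gamma^2L^2s_2$. Finally, $\mathbb E[\gamma L]=1$ and $\mathbb E[\gamma^2L^2]=2$. ∎

*Proof of Theorem 3.* Omit edges of rate zero. Let $N'_e$ be the count after deleting, for each state, the first step of its last excursion. Put
$$Z_i=\sum_jw_{ij}\,z(N'_{ij},M_{ij}L_i).$$

If the step deleted at $i$ is along $e$, the deletion changes the sum by $w_e\,|2N'_e/(M_eL_i)-2|$. By (F1), given $L_i$ and the last excursion, $N'_e$ is Poisson with mean at most $M_eL_i$. So the expected total change is at most $4n$. It remains to show that $\mathbb E(\sum_iZ_i)^2\le8n^2$.

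*Diagonal terms.* Mark each excursion from $i$ by its first step and by whether it returns. Let $f(a,b)=w_{ij}/M_{ij}$ if both marks have first step $j\in[n]$, and let $f(a,b)=0$ otherwise. Then $Z_i=U_f$ when $i$ is visited, and $Z_i=0$ otherwise. Since $\|f\|^2=\sum_jw_{ij}^2\le n$, Lemma 4 gives $\mathbb EZ_i^2\le2n$.

*Cross terms.* Fix $k\ne i$. Let $\mathcal G$ be generated by the chain watched on $\{i,k\}$, that is, by the ordered list of sojourns at these states and their durations.

The *class* of an excursion from $i$ is the first point of $\{i,k,\dagger\}$ at which it arrives. Let $h_j(c)$ be the probability that the chain started at $j$ first meets this set at $c$, with time zero included. Class $c$ has rate
$$\pi_c=\sum_jM_{ij}h_j(c)+\kappa_i\mathbf 1_{c=\dagger}.$$
We omit classes of rate zero.

The field $\mathcal G$ determines $L_i$, $L_k$, the classes, and which excursions are last. By the strong Markov property, the first steps of all excursions from $i$ and $k$ are independent given $\mathcal G$. An excursion from $i$ of class $c$ has first step $j$ with conditional probability $M_{ij}h_j(c)/\pi_c$.

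Hence $Z_i$ and $Z_k$ are independent given $\mathcal G$. Taking conditional expectations of the three terms of $z$ gives $\mathbb E[Z_i\mid\mathcal G]=U_{\bar f}$ when $i$ is visited. Here excursions are marked by class and by whether they return, and
$$\bar f(c,c')=\frac{\psi(c,c')}{\pi_c\pi_{c'}},\qquad \psi(c,c')=\sum_jw_{ij}M_{ij}h_j(c)h_j(c').$$

We have $\psi(c,c')\le\pi_{c'}$ and $\sum_{c'}\psi(c,c')\le\pi_c$. Therefore
$$\|\bar f\|^2=\sum_{c,c'}\frac{\psi(c,c')^2}{\pi_c\pi_{c'}}\le3 .$$
Lemma 4 gives $\mathbb E\big[\mathbb E[Z_i\mid\mathcal G]^2\big]\le6$, and likewise for $k$. Conditional independence and Cauchy–Schwarz give $\mathbb E[Z_iZ_k]\le6$. Thus $\mathbb E(\sum_iZ_i)^2\le2n^2+6n^2$. ∎

## 4. An adaptive birthday lemma

The next lemma is used under both hypotheses.

Let $\nu_1,\dots,\nu_n$ be distributions on a set of at most $n+1$ points, and let $0<\eta\le1$. An experiment makes at most $n$ draws. Before draw $t$, its history determines whether the draw is made, an index $a_t$, and a set $S_t$ containing all previously drawn values. Given this history, the value $Y_t$ has law $\nu_{a_t}$.

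Call the draw *unsaturated* if $\nu_{a_t}(S_t)\le\eta$, and *saturated* otherwise. Put $\beta_a=\nu_a\{y:\nu_a(y)\le\eta\}$.

**Lemma 5.** Suppose that, for each $a$, the probability that some unsaturated draw has index $a$ is at most $\beta_a$. Then the expected number of unsaturated draws is at most $16n\eta^{1/8}$.

*Proof.* Put $\alpha=\sqrt\eta$ and $\nu_{a,u}(y)=\nu_a(y)\mathbf 1\{\nu_a(y)\le\alpha/u\}$. If draw $t$ is the $u$-th unsaturated draw with index $a$, let $w_t=\nu_{a,u}$. For all other $t\le n$, let $w_t=0$.

Call an unsaturated draw *light* if $w_t(Y_t)>0$, and *new* if $Y_t\notin S_t$. We count four kinds of unsaturated draws, which together cover all of them.

*(a) Light new draws.* Their expected number is $\mathbb E\|\Gamma_n\|_1$, where
$$\Gamma_t(y)=\sum_{s\le t}w_s(y)\mathbf 1\{y\notin S_s\}.$$
Fix $(a,u)$ and let $\phi=(u/\alpha)\nu_{a,u}$, so that $0\le\phi\le1$. Since $1-e^{-x}\ge x/2$ on $[0,1]$, the process
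$$\exp\Big(\tfrac12\langle\phi,\Gamma_t\rangle-\sum_{s\le t\text{ light and new}}\phi(Y_s)\Big)$$
is a supermartingale. Let $\xi_{a,u}$ be the supremum of its exponent. Ville's maximal inequality gives $\Pr(\xi_{a,u}\ge x)\le e^{-x}$.

Earlier new draws have distinct values, all lying in $S_t$. So if draw $t$ is the $u$-th unsaturated draw with index $a$, then
$$\langle w_t,\Gamma_{t-1}\rangle\le2w_t(S_t)+\frac{2\alpha\xi_{a,u}}u\le2\eta+2\alpha+2\alpha(\xi_{a,u}-u)_+ .$$
Also $\|\Gamma_t\|_2^2-\|\Gamma_{t-1}\|_2^2\le2\langle w_t,\Gamma_{t-1}\rangle+\alpha$. Each pair $(a,u)$ occurs at most once, so
$$\mathbb E\|\Gamma_n\|_2^2\le n(4\eta+5\alpha)+4\alpha n\sum_{u\ge1}e^{-u}\le13\alpha n .$$
Hence $\mathbb E\|\Gamma_n\|_1\le\sqrt{13\alpha n(n+1)}\le6n\eta^{1/4}$.

*(b) Draws that are not new.* Their expected number is at most $\eta n$. Kinds (a) and (b) therefore contribute at most $7n\eta^{1/4}$, and they include all light draws.

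*(c) New draws that are not light and are not the last unsaturated draw of their index.* Suppose index $a$ has $u_a$ unsaturated draws. Those of kind (c) have distinct values, each of $\nu_a$-mass more than $\alpha/u_a$. All these values lie in $S_t$ at the last unsaturated draw of $a$. So there are at most $\eta u_a/\alpha$ of them. Summing over $a$ gives at most $n\sqrt\eta$.

*(d) The last unsaturated draw of each index.* Indices with $\beta_a\le\eta^{1/8}$ contribute at most $n\eta^{1/8}$ in expectation, by hypothesis. For any other index, the first unsaturated draw is light with conditional probability at least $\beta_a>\eta^{1/8}$. These indices therefore contribute at most $7n\eta^{1/4}/\eta^{1/8}$.

Adding the bounds proves the lemma. ∎

## 5. The null hypothesis

Let $P=Q$. We show that $\mathbb E|Z|$, $\mathbb EW$ and $\mathbb EB$ are $O(n)$. The first claim of Theorem 2 then follows from Markov's inequality.

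**The statistic $Z$.** Theorem 3 gives $\mathbb E|Z|\le7n$.

**The statistic $W$.** The function $\phi(x)=(nx)^{-1/2}\mathbf 1\{nx\le1\}$ is nonincreasing. So a jump along $e$ at time $t$ contributes at most $\phi(Q_eL_i(t))$ to $W$. By (F2), $\mathbb EW\le n^2\int_0^\infty\phi=2n$.

**The statistic $B$.** It suffices to prove that, for $\ell=4,8,\dots$,
$$\mathbb E[\ell B_\ell]=O(n\ell^{-1/16}).\tag{1}$$

Let $J_i=\{j:Q_{ij}g_i\le\ell^{-4}\}$ and $q_i=\sum_{j\in J_i}Q_{ij}$. Call $i$ *diffuse* if $q_ig_i\ge\ell^{-2}$. For diffuse $i$, let $\nu_i$ be row $i$ of $Q$ conditioned on $J_i$. Its atoms have mass at most $\ell^{-2}$.

Call $i$ *exceptional* if $0<L_i<\ell^{-4}g_i$, or if $i$ is not diffuse and the chain jumps from $i$ into $J_i$. By (F1) and (F3), the expected number of exceptional states is at most $2n\ell^{-2}$. If the chain jumps from a nonexceptional state $i$ along an edge with $\lambda_e\le\ell^{-8}$, then this jump goes into $J_i$, and $i$ is diffuse.

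For each diffuse $i$, regard the first jump from $i$ into $J_i$ as a draw from $\nu_i$. List the targets of these jumps in time order as $Y_1,Y_2,\dots$. Apply Lemma 5 with $S_t=\{Y_1,\dots,Y_{t-1}\}$ and $\eta=\ell^{-1/2}$. Its hypothesis holds because $\beta_i=1$ for diffuse $i$. The expected number of unsaturated draws is thus at most $16n\ell^{-1/16}$.

Call $q\le n$ *unlucky* if draws $q,\dots,q+\ell-1$ are all made, all avoid $\{Y_1,\dots,Y_{q-2}\}$, and include at least $\ell/2$ saturated draws. Each of these saturated draws hits that set with conditional probability at least $\eta-\ell\cdot\ell^{-2}\ge\eta/2$. So $q$ is unlucky with probability at most $(1-\eta/2)^{\ell/2}\le e^{-\sqrt\ell/4}$.

Now consider an $\ell$-window containing fewer than $\ell$ exceptional states. Its states were not visited earlier, so it contains at least $\ell+1$ draws. Let its first draw have number $q$. The values of its first $\ell$ draws are visited inside the window, whereas $Y_1,\dots,Y_{q-2}$ were visited before it. Hence the window contains at least $\ell/2$ unsaturated draws, or $q$ is unlucky.

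Disjoint windows have disjoint sets of states and of draws. Therefore
$$\mathbb E[\ell B_\ell]\le2n\ell^{-2}+32n\ell^{-1/16}+n\ell e^{-\sqrt\ell/4},$$
which proves (1).

## 6. The alternative

Let $P$ be arbitrary, and omit edges with $P_e=Q_e=0$. Put
$$r_e=P_e/Q_e\in[0,\infty],\qquad \bar r_e=\min(r_e,4),\qquad H=\{e:r_e>4\}.$$
Define
$$Z^*=\sum_e\bar r_e\,z(N_e,\mu_e),\qquad \mathcal M=2\sum_e(\bar r_e-1)(N_e-\mu_e),\qquad \mathcal D=\sum_ed_e,$$
where $d_e=(\bar r_e-2)\mu_e+\lambda_e$. Thus $d_e=\lambda_e(r_e-1)^2$ outside $H$, and $d_e=2\mu_e+\lambda_e$ on $H$. With sums over used edges, also define
$$\mathcal C=\sum_{e\in H}(r_e-4)\frac{N_e(N_e-1)}{\mu_e},\qquad \mathcal J=\sum_{e\in H}N_e\log(r_e/4).$$

If no edge with $Q_e=0$ is used, then
$$Z=Z^*+\mathcal M+\mathcal D+\mathcal C,\qquad \Lambda\le\tfrac12\mathcal M+\mathcal D+\mathcal J.\tag{2}$$
The identity holds edge by edge. The inequality follows from $\log\bar r_e\le\bar r_e-1$ and $\sum_e\mu_e=\sum_e\lambda_e$.

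Theorem 3 gives $\mathbb E|Z^*|\le28n$. The coefficients $c_e=2(\bar r_e-1)$ of $\mathcal M$ satisfy $|c_e|\le6$ and $c_e^2\mu_e\le18d_e$. The exponential martingale associated with (F2), together with $e^x-1-x\le x^2$ for $|x|\le1$, gives
$$\mathbb E\exp\big(-(\mathcal M+\mathcal D/2)/36\big)\le1 .$$

So for some $K_1=K_1(\delta)$, with probability at least $1-\delta/2$ we have both $|Z^*|\le K_1n$ and $\mathcal M+\mathcal D/2\ge-K_1n$. If the test also accepts, then (2) gives
$$\mathcal M+\mathcal D+\mathcal C\le(T+K_1)n,\qquad \mathcal D/2+\mathcal C\le(T+2K_1)n .$$
With $K=2T+4K_1$, it follows that
$$\mu(H)\le\mathcal D\le Kn,\qquad \mathcal C\le Kn,\qquad \Lambda\le Kn+\mathcal J.\tag{3}$$

### The symmetric case

The derivation of (3) used neither $W$ nor $B$, and it already settles the conjecture.

Let $P,Q$ be symmetric with $\operatorname{Dist}(P,Q)\ge\varepsilon$. Put $\Delta_{ij}=(\sqrt{P_{ij}}-\sqrt{Q_{ij}})^2$ and $v_i=\sum_j\Delta_{ij}$. Then $\mathcal D\ge\sum_iv_iL_i$ and $A_{ij}\le\frac32P_{ij}+\frac12\Delta_{ij}$. For every unit vector $f$,
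$$\varepsilon\le1-f^{\mathsf T}Af=\tfrac12\sum_{i,j}A_{ij}(f_i-f_j)^2+\tfrac12\sum_iv_if_i^2\le\tfrac32f^{\mathsf T}(I-P+\operatorname{diag}v)f .$$

By the Feynman–Kac formula, the chain without killing satisfies $\mathbb E\exp(-\sum_iv_iL_i(t))\le\sqrt n\,e^{-2\varepsilon t/3}$. Killing occurs before time $\delta m$ with probability at most $\delta$. Hence
$$\Pr(\mathcal D\le Kn)\le\delta+\sqrt n\,e^{Kn-2\varepsilon\delta m/3}.$$
For a small constant $\delta$ and $m=Cn/\varepsilon$ with $C$ large, the test therefore succeeds even with $W$ and $B$ omitted.

## 7. Edges with large likelihood ratio

For general chains we must also bound $\mathcal J$. Let $G$ be the set of finite timed paths that use no edge with $Q_e=0$ and satisfy
$$\max\{\mu(H),\ \mathcal C,\ W,\ B\}\le Kn .$$
In this section, $\lesssim$ hides constants depending only on $K$.

**Proposition 6.** $\mathbb E[\mathcal J\mathbf 1_G]\lesssim n$.

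Outside an event of probability $\delta/2$, acceptance implies both $G$ and (3). So Proposition 6 and Markov's inequality complete the proof of Theorem 2.

The idea is as follows. If the sources of high-ratio edges are often revisited, then these edges are repeated and $\mathcal C$ is large. If they are rarely revisited, Lemma 5 forces many windows and $B$ is large.

*Proof.* Add killing at rate $\frac1{Kn}\sum_{j:(i,j)\in H}P_{ij}$ in state $i$. Equivalently, kill the chain when the running value of $\mu(H)/(Kn)$ reaches an independent standard exponential variable. A path in $G$ survives with probability at least $1/e$. So it suffices to prove the proposition for the new chain.

All expectations below, and the quantities $p_i$, $g_i$ and $b_e=P_eg_i$, refer to the new chain. It satisfies
$$\mathbb EN(H)=\mathbb E\mu(H)=\sum_{e\in H}p_ib_e\le Kn.\tag{4}$$

Let $H_r=\{e:r_e\ge r\}$. Then $\mathcal J=\int_4^\infty N(H_r)\,dr/r$. By (4), it suffices to show that
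$$\mathbb E[N(H_r)\mathbf 1_G]\lesssim nr^{-c}\tag{5}$$
for an absolute constant $c>0$ and all $r$ larger than a constant depending on $K$.

Suppose first that $r>n^8$. On $G$, every used edge of $H_r$ has $n\lambda_e\le Kn^2/r\le r^{-1/2}$. So $N(H_r)\le r^{-1/4}W$, which gives (5). From now on $r\le n^8$, that is, $1/n\le r^{-1/8}$.

**Step 1: removing edges with small $b_e$.** Let $F=\{e\in H_r:b_e\ge\sqrt r/n\}$. For $e\in H_r\setminus F$ we have $n\lambda_e\le r^{-1/2}L_i/g_i$.

On $G$, those edges of $H_r\setminus F$ with $L_i\le r^{1/4}g_i$ carry at most $r^{-1/8}W$ jumps. The others carry at most $r^{-1/4}\sum_{e\in H}N_eL_i/g_i$ jumps. By (F3) and (4),
$$\mathbb E[N(H_r\setminus F)\mathbf 1_G]\lesssim nr^{-1/8}.\tag{6}$$

**Step 2: sources of $F$-jumps are rarely revisited.** The *residual* of a jump from $i$ is the time later spent at $i$, divided by $g_i$. Let $R$ be the number of $F$-jumps with positive residual. We claim that
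$$\mathbb E[R\mathbf 1_G]\lesssim nr^{-1/32}.\tag{7}$$

Let $V=\sum_{e\in F}N_e(N_e-1)/b_e$. On $G$,
$$\sum_{e\in F}\frac{N_e(N_e-1)}{\mu_e}\le\frac{\mathcal C}{r-4}\lesssim\frac nr .$$
By (F3) and (4),
$$\mathbb E\sum_{e\in F}\frac{N_e(N_e-1)\mu_e}{b_e^2}\le6\sum_{e\in F}p_ib_e\lesssim n .$$
Cauchy–Schwarz gives $\mathbb E[V\mathbf 1_G]\lesssim nr^{-1/2}$.

A jump along $e$ at time $t$ increases $V$ by $2N_e(t-)/b_e$. By (F2), the compensator of $V$ is
$$\hat V=\sum_{e\in F}\frac2{g_i}\int N_e(t)\,dL_i(t),$$
which is twice the sum of the residuals of all $F$-jumps. The martingale isometry and (F3) give
$$\mathbb E(V-\hat V)^2\le\sum_{e\in F}\frac{4P_e}{b_e^2}\,\mathbb E[N_e^2L_i]\le\sum_{e\in F}p_i(24b_e+8)\lesssim n+\frac{n^2}{\sqrt r}\lesssim n^2r^{-1/8}.$$
Here we used (4) and $b_e\ge\sqrt r/n$. Hence $\mathbb E[\hat V\mathbf 1_G]\lesssim nr^{-1/16}$.

By (F1), given the path up to a jump, its residual lies in $(0,\theta]$ with probability at most $\theta$. Therefore
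$$\mathbb E[R\mathbf 1_G]\le\theta\,\mathbb EN(F)+\theta^{-1}\mathbb E[\hat V\mathbf 1_G].$$
Taking $\theta=r^{-1/32}$ proves (7).

**Step 3: few blocks return to the past.** Cut the path at its $F$-jumps into blocks. Each block ends at the source of an $F$-jump, or at death, and the next block starts at the target of that jump. A block is *stale* if it visits a state visited in an earlier block. Let $\Sigma$ be the number of stale blocks among the first $n$. We claim that
$$\mathbb E[\Sigma\mathbf 1_G]\lesssim nr^{-1/576}.\tag{8}$$

For the chain started at $a$, let $\nu_a$ be the law of the source of the first $F$-jump, with value $\dagger$ if there is none. In each of the first $n$ blocks, make a draw at the first moment, if any, when the chain is at a state $a$ visited in an earlier block. The value of the draw is the source of the next $F$-jump, or $\dagger$. Its conditional law is $\nu_a$. Let $S_t$ be the set of sources of all earlier $F$-jumps. There are exactly $\Sigma$ draws.

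We check the hypothesis of Lemma 5. Let $y$ be the source of the first $F$-jump after the first visit to $a$. If $a$ is the index of an unsaturated draw, then $y\in S_t$ at that draw, so $\nu_a(y)\le\eta$. By the strong Markov property, this has probability at most $\beta_a$. So the expected number of unsaturated draws is at most $16n\eta^{1/8}$.

Call a draw a *hit* if its value lies in $S_t$. Each hit repeats the source of an earlier $F$-jump, so the number of hits is at most
$$\sum_i\big(\#\{F\text{-jumps from }i\}-1\big)_+\le R.\tag{9}$$

Put $d=nr^{-1/64}\ge1$. A saturated draw is a hit with conditional probability more than $\eta$. So the expected number of saturated draws made while there have been at most $d$ hits is at most $(d+1)/\eta$. By (7), $\Pr(G,\,R>d)\lesssim r^{-1/64}$. Since $\Sigma\le n$,
$$\mathbb E[\Sigma\mathbf 1_G]\lesssim n\big(\eta^{1/8}+r^{-1/64}/\eta\big).$$
Taking $\eta=r^{-1/72}$ proves (8).

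**Step 4: the remaining blocks form windows.** Work on $G$. Let $k=\min(N(F),n)$, and let $\ell$ be the power of two in $[r^{1/1200},2r^{1/1200})$. For large $r$ we have $\ell\ge4$ and $\ell^8\le\sqrt r$.

Divide the first $k$ blocks into $\lfloor k/(2\ell)\rfloor$ groups of $2\ell$ consecutive blocks, ignoring the remainder. Discard every group containing a stale block. The $F$-jumps that end the blocks of the remaining groups have distinct sources. Since $\mu(H)\le Kn$, at most $Kn/\sqrt r$ of them have $\mu_e>\sqrt r$. Discard their groups as well.

Each surviving group avoids all states visited before it. It also has $2\ell$ jumps from distinct sources with $\lambda_e\le r^{-1/2}\le\ell^{-8}$. It is therefore an $\ell$-window, and so
$$k\le2\ell\big(1+\Sigma+Kn/\sqrt r+B_\ell\big).$$

On $G$ we have $\ell B_\ell\le Kn\ell^{-1/32}$. Together with (8) and $1\le nr^{-1/8}$, this gives $\mathbb E[k\mathbf 1_G]\lesssim nr^{-1/38400}$.

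Finally, the $F$-jumps have at most $k$ distinct sources, so (9) gives $N(F)\le k+R$. Combining this with (6) and (7) proves (5). ∎

## 8. Proof of Theorem 1

### Upper bound

We need to control powers of a possibly nonsymmetric matrix by its spectral radius.

**Lemma 7.** If $A$ is an $n\times n$ substochastic matrix with $\rho(A)\le1-\varepsilon$, then for all $x$ and $t$,
$$(A^t\mathbf 1)(x)\le3^n(1+\varepsilon/2)^{-t}.$$

*Proof.* Run the discrete chain $A$ from $x$, with death probability $\kappa_i=1-\sum_jA_{ij}$ at $i$. Let $\sigma$ be the number of steps before death. Then $\sigma$ is almost surely finite and $(A^t\mathbf 1)(x)=\Pr(\sigma\ge t)$.

Decompose a path at its last visit to $x$, then at its last visit to the next state, and so on. This standard loop-erasure decomposition gives
$$\mathbb E s^\sigma=\sum_\gamma s^k\,\kappa_{\gamma_k}\prod_{l<k}A_{\gamma_l\gamma_{l+1}}\prod_{l=0}^k\frac1{1-\varphi_{\gamma,l}(s)} .$$
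The sum is over self-avoiding paths $\gamma=(\gamma_0=x,\dots,\gamma_k)$, so $k<n$. The power series $\varphi_{\gamma,l}$ is the generating function of first-return loops at $\gamma_l$ that avoid $\gamma_0,\dots,\gamma_{l-1}$.

Since $(1+\varepsilon)\rho(A)<1$, the series $\sum_t(1+\varepsilon)^tA^t$ converges, and hence $\varphi_{\gamma,l}(1+\varepsilon)<1$. By convexity,
$$1-\varphi_{\gamma,l}(1+\varepsilon/2)\ge\tfrac12\big(1-\varphi_{\gamma,l}(1)\big).$$
Comparing term by term with $s=1$ gives $\mathbb E(1+\varepsilon/2)^\sigma\le(3/2)^n2^n$. Markov's inequality finishes the proof. ∎

Apply Theorem 2 with $\delta=1/20$, and take $m=Cn/\varepsilon$. Suppose that $\operatorname{Dist}(P,Q)\ge\varepsilon$ and that the chain starts at $x$. The matrix $A=\sqrt{P\circ Q}$ is substochastic, and summing over paths gives
$$\mathbb E_P[e^{-\Lambda/2}\mid\tau]=(A^\tau\mathbf 1)(x).$$
By Lemma 7,
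$$\Pr\nolimits_P(\Lambda\le K^*n\mid\tau)\le e^{K^*n/2}\,3^n\,e^{-\varepsilon\tau/3}.$$

Also $\Pr(\tau<\delta m)\le\delta+1/m$. For a large absolute constant $C$, it follows that $\Pr_P(\Lambda\le K^*n)\le3\delta$. So the test accepts with probability at most $4\delta$.

To obtain a fixed trajectory length, reject without reading any data when $\tau>20m$. The error under the null hypothesis is then at most $2\delta$. Both errors are below $1/3$, and at most $20Cn/\varepsilon$ transitions are read.

### Lower bound

We use a random-sign construction in the style of Paninski [11] and [3]. Let $Q_{ij}=1/n$, $k=\lfloor n/2\rfloor$ and $\theta=36\varepsilon\le1/4$.

Group the states into $k$ pairs, with signs $s_i=\pm1$ in each pair. A leftover state forms its own group and has sign $0$. Let $b(i)$ be the group of $i$. For a uniformly random symmetric $k\times k$ sign matrix $\omega$, extended by zero to the leftover group, put
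$$P^\omega_{ij}=\big(1+\sqrt\theta\,\omega_{b(i)b(j)}s_is_j\big)/n .$$

This matrix is symmetric and stochastic. The rows of $A$ indexed by paired states sum to at most $1-\theta/12$, so all rows of $A^2$ sum to at most $1-\theta/18$. Hence $\operatorname{Dist}(P^\omega,Q)\ge\theta/36=\varepsilon$.

Start from the uniform law and observe $t\le k/(10\theta)$ transitions. Let $\chi^2$ be the chi-square divergence of the mixture over $\omega$ from the null law. Under $Q$, given the sequence of groups, the nonzero products of consecutive signs are independent and uniform. The entrywise product of two independent copies of $\omega$ has the law of $\omega$. Therefore
$$1+\chi^2=\mathbb E_\omega\,u^{\mathsf T}(uu^{\mathsf T}+E)^tu,$$
where $u_a=\sqrt{|a|/n}$ for a group $a$, and $E_{ab}=\theta u_au_b\omega_{ab}$.

We have $\|E\|\le1/4$. If a unit vector has component $y$ orthogonal to $u$, the quadratic form of $uu^{\mathsf T}+E$ at that vector is at most
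$$1+u^{\mathsf T}Eu-\tfrac12\|y\|^2+2\|y\|\,\|Eu\|\le1+u^{\mathsf T}Eu+2\|Eu\|^2 .$$
The matrix $uu^{\mathsf T}+E$ is symmetric with nonnegative entries, so this also bounds its norm. By Cauchy–Schwarz,
$$(1+\chi^2)^2\le\mathbb E e^{2t\,u^{\mathsf T}Eu}\cdot\mathbb E e^{4t\|Eu\|^2}.$$

Hoeffding's lemma bounds the first factor by $e^{4t^2\theta^2/k^2}\le e^{0.04}$. For the second, put $\xi_a=k^{-1/2}\sum_b\omega_{ab}$. These variables are $1$-sub-Gaussian, and $4t\|Eu\|^2\le\frac1{10k}\sum_{a\le k}\xi_a^2$. Jensen's inequality bounds the second factor by $\mathbb E e^{\xi_1^2/10}\le0.8^{-1/2}$.

Thus $\chi^2<0.08$, and the total variation distance is less than $1/3$. No tester can succeed with $t\le\lfloor n/2\rfloor/(360\varepsilon)$ transitions. This completes the proof of Theorem 1. ∎
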